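\documentclass[11pt,a4paper,twoside,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}

\title{Locally Balanced Gray Codes and Bounded Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n$ there is a cyclic $n$-bit Gray code in which
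every bit changes during any $n+O(1)$ consecutive steps. This determines
the least window width of a Gray code up to an additive constant, and
improves Bykov's bound $n+3\lfloor\log n\rfloor$. We also show that this
window width is compatible with bounded discrepancy: the code can be
chosen so that, during any $T\le 2^n$ consecutive steps, every bit changes
$T/n+O(1)$ times. Both implied constants are absolute. The codes are
obtained by lifting a Hamilton cycle from a quotient of the cube with
$O(n^2)$ vertices and then making local exchanges.
\end{abstract}

\maketitle

\section{Introduction}

Listings of binary words in which one bit changes at a time are named
after Gray \cite{Gray1953}, and were studied as paths on the cube by
Gilbert \cite{Gilbert1958}. Let $e_1,\ldots,e_n$ be the standard basis of
$\F^n$. An $n$-bit Gray code is a sequence $(v_t)_{t\in\Z}$ of period $2^n$
which takes every value in $\F^n$ once per period and satisfies
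\[
  v_{t+1}=v_t+e_{\tau_t}\qquad(t\in\Z)
\]
for some $\tau_t\in[n]=\{1,\ldots,n\}$. Thus all our Gray codes are cyclic.
We call $\tau=(\tau_t)$ the transition sequence, and say that coordinate
$\tau_t$ is flipped at time $t$. The standard example is the reflected Gray
code, which spends half of its steps on a single coordinate. Accounts of
the subject are given by Savage \cite{Savage1997}, Knuth
\cite[Section~7.2.1.1]{Knuth2011} and M\"utze \cite{Mutze2023}.

For an interval $I\subset\Z$ and $i\in[n]$, put
\[
  A_i(I)=\sharp\{t\in I:\tau_t=i\}.
\]
A Gray code is balanced if the totals $A_i([0,2^n))$ differ by at most two.
Balanced codes exist for every $n$; see Bhat and Savage
\cite{BhatSavage1996} and the history in \cite{Knuth2011}. Wagner and West
\cite{WagnerWest1991} made the totals equal when $n$ is a power of two.

Balance is a condition on a whole period, whereas local balance is a
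condition on every short interval. The window width of a Gray code is
\[
  W(\tau):=\min\{T:A_i(I)\ge1\text{ for all }i\in[n]
  \text{ and all }I\text{ with }|I|=T\}.
\]
If we call the time between two successive flips of a coordinate a run
length, then $W(\tau)$ is the largest run length. Let $w(n)$ be the least
window width of an $n$-bit Gray code. Clearly $w(n)\ge n$. Equality would
force $\tau$ to have period $n$, and hence $v_{t+2n}=v_t$, so
\begin{equation}
\label{eq:lower}
  w(n)\ge n+1\qquad(n\ge3).
\end{equation}
In the other direction, Bykov \cite{Bykov2016} proved that
\[
  w(n)\le n+3\lfloor\log n\rfloor\qquad(n\ge3).
\]
To our knowledge this is the best earlier bound, and it leaves open whether
$w(n)-n$ is bounded. A related condition on Hamming distances was studied
by Bykov and Perezhogin \cite{BykovPerezhogin2017}. For the opposite problem
of making the smallest run length large, Goddyn and Gvozdjak
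\cite{GoddynGvozdjak2003} constructed codes with all run lengths at least
$n-3\log_2n$.

Intervals of all lengths are taken into account by the discrepancy
\[
  D(\tau):=\max_{i\in[n]}\ \max_{|I|\le2^n}
  \left|A_i(I)-\frac{|I|}{n}\right|.
\]
For words which need not describe a Gray code, keeping such deviations
bounded is the chairman assignment problem, solved by Tijdeman
\cite{Tijdeman1980}. A bound $W(\tau)\le n+O(1)$ by itself allows a
coordinate to fall behind by one flip in every $n^2$ steps or so, and
therefore gives only an exponential bound for $D(\tau)$.

We study how small these two quantities can be. We first show that
$w(n)-n$ is bounded. We then show that one code can have both window width
$n+O(1)$ and discrepancy $O(1)$. Since $D(\tau)\ge1-1/n$ always holds, and
in view of \eqref{eq:lower}, both bounds are optimal apart from the values
of the constants.

The notations $f=O(g)$, $f\ll g$ and $g\gg f$ all mean that $|f|\le Cg$ for
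a constant $C$. This constant is absolute unless a dependence is shown by a
subscript. If $f\ll g\ll f$, we write $f\asymp g$. The indicator of a set
$R$ is $\1_R$, and $\nu_2(x)$ is the exponent of $2$ in the integer $x$,
with $\nu_2(0)=\infty$.

We prove the following two theorems.

\begin{theorem}
\label{thm:window}
There is an absolute constant $C$ such that
\[
  w(n)\le n+C\qquad(n\ge1).
\]
\end{theorem}

\begin{theorem}
\label{thm:discrepancy}
There is an absolute constant $C$ such that, for every $n\ge1$, some
$n$-bit Gray code has both of the following properties:
\begin{enumerate}
\item its window width satisfies $W(\tau)\le n+C$;
\item its discrepancy satisfies $D(\tau)\le C$.
\end{enumerate}
\end{theorem}

Two consequences can be read off from Theorem~\ref{thm:discrepancy}.

\begin{corollary}
For every $n$, there is a path in $\Z^n$, each step of which increases one
coordinate by one, that meets every coset of $2\Z^n$ exactly once and stays
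within $\ell^\infty$-distance $O(1)$ of the line $\mathbb R(1,\ldots,1)$.
\end{corollary}

\begin{proof}
Take the points $(A_1([0,t)),\ldots,A_n([0,t)))$ for $0\le t<2^n$. The
$t$-th point is congruent to $v_t+v_0$ modulo $2$, and each of its
coordinates is within $C$ of $t/n$.
\end{proof}

\begin{corollary}
In the codes of Theorem~\ref{thm:discrepancy}, for every coordinate and
every $h>0$, the proportion of its run lengths that differ from $n$ by more
than $h$ is $O(1/h)$.
\end{corollary}

\begin{proof}
We may assume $h\ge C$. Let $\ell_1,\ldots,\ell_A$ be the run lengths of the
coordinate in one period. Then $\ell_k\le n+C$ and $\sum_k\ell_k=2^n$, so
$A\gg n$. Since $A\le2^n/n+C$, we have
\[
  \sum_{k=1}^A(n+C-\ell_k)=A(n+C)-2^n\le C(A+n)\ll A.
\]
All terms are nonnegative, and each run with $|\ell_k-n|>h$ contributes
more than $h$.
\end{proof}

In the proofs, we use the reflected code to schedule groups of coordinates
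of sizes $a/2,a/4,\ldots$, a device close in spirit to the streams of
\cite{GoddynGvozdjak2003}. This schedule flips $a$ coordinates in perfect
rotation when $a$ is a power of two. For other $a$, rounding the group sizes
causes a logarithmic loss. We therefore take two sets of coordinates whose
sizes are powers of two, and a third set of arbitrary size of which only
the parity is recorded. The main step is to interleave the three sets at
the required rates with a bounded error. As in the work of Trotter and
Erd\H os \cite{TrotterErdos1978}, the moves on the resulting torus are
organized along diagonals. A binary counter lifts the cycle from the torus
to the cube, and Knuth's two-way rounding theorem \cite{Knuth1995} selects
local exchanges which equalize the frequencies.

\medskip

The cycle on the torus is constructed in Section~\ref{sec:base}.
Theorem~\ref{thm:window} is proved in Section~\ref{sec:window}, and
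Theorem~\ref{thm:discrepancy} in Section~\ref{sec:discrepancy}.
Section~\ref{sec:constants} concerns the optimal constants.

\section{Construction of a base cycle}
\label{sec:base}

We proceed in two stages. We first define a permutation of $\Z^2\times\F$
and describe its orbits. We then reduce it to a finite torus and join its
cycles into one.

The construction involves two integer constants $J,K\ge0$. For
Theorem~\ref{thm:window} we may take $J=K=0$. For
Theorem~\ref{thm:discrepancy} they are fixed in
Section~\ref{sec:discrepancy}. Both theorems are trivial for bounded $n$,
so we always assume that $n$ is sufficiently large in terms of $J$ and $K$.

\subsection{Choice of parameters}

Let $M$ be the power of two with $5/2\le n/M<5$. Put $q=2$ if $n/M<7/2$,
and $q=3$ otherwise. Set
\[
  a_1=(q-1)M,\qquad a_2=M,\qquad b=n-qM,\qquad n'=n+J.
\]
Then $a_1$ and $a_2$ are powers of two, $a_1+a_2+b=n$, and
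\begin{equation}
\label{eq:sizes}
  \frac47<\frac{qM}{n}\le\frac67,
  \qquad
  \frac43<\frac{qM}{b}\le6.
\end{equation}
Choose an even integer $L$ and a number $\rho\in\frac1{2M}\Z$ such that
\begin{equation}
\label{eq:parameters}
  \left|\frac LM-\frac{2M}{n'}\right|\le\frac1M,
  \qquad
  \left|2-\rho-\frac{2qM}{n'}\right|\le\frac1M.
\end{equation}
For large $n$, we have $0.39<L/M<0.81$ and $0.28<\rho<0.86$. Hence the
integers
\[
  B_1=\frac{3L-M}{2},\qquad B_3=\frac{M-L}{2}
\]
are both at least $M/12$. They satisfy $B_1+B_3=L$ and $B_1+3B_3=M$.

Let $\alpha:\Z\to\{X,Y\}$ be the word of period $M$ in which one period
consists of $B_1$ copies of the block $Y$, followed by $B_3$ copies of the
block $XXY$. We also use the word \emph{block} for the interval of integers
occupied by one of these copies. Every block has odd length, and its only
letter $Y$ is the last one. Number the blocks consecutively by $\Z$, and let
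$\beta(s)$ be the number of the block containing $s$. Thus
\begin{equation}
\label{eq:beta}
  \beta(s+M)=\beta(s)+L.
\end{equation}

We also need an evenly spread set of density $\rho$. The set
\[
  R_0=\{2^c-1,\ 2^c:0\le c\le6\}+64\Z
\]
consists of $12$ residue classes modulo $64$, so its density is
$3/16<\rho$. List its complement in increasing order as $(r_h)_{h\in\Z}$,
put $\sigma=(16\rho-3)/13\in(0,1)$, and define
\[
  R=R_0\cup\{r_h:\lfloor(h+1)\sigma\rfloor>\lfloor h\sigma\rfloor\}.
\]
In other words, the additional elements are selected by the mechanical word
of slope $\sigma$; see \cite[Chapter~2]{Lothaire2002}. An interval of length
$2M$ contains $13M/8$ of the $r_h$, and $13M\sigma/8=2M\rho-3M/8$ is an
integer. Hence $R$ has period $2M$. The differences of the floors
telescope, which gives
\begin{equation}
\label{eq:R}
  \sharp(R\cap I)=\rho|I|+O(1)
\end{equation}
for every interval $I$. In particular, both $R$ and its complement have gaps
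of length $O(1)$.

\subsection{A permutation and its orbits}

Consider the vertices $(x,y,p)\in\Z^2\times\F$. We call $y$ the \emph{row}
and $x+y$ the \emph{level} of the vertex. The vertex is \emph{even} or
\emph{odd} according to the parity of $x+y+p$. An $X$-step increases $x$ by
one, a $Y$-step increases $y$ by one, and a $Z$-step changes $p$. Define a
map $\Phi$ by letting each vertex make the following step:
\[
\begin{cases}
\text{an $\alpha(x+y)$-step},&\text{if the vertex is even},\\
\text{a $Z$-step},&\text{if the vertex is odd and }y\in R,\\
\text{an $X$-step},&\text{if the vertex is odd and }y\notin R.
\end{cases}
\]
The even vertices of level $s$ are mapped bijectively onto the odd vertices
of level $s+1$. The odd vertices of each row are mapped bijectively onto the
even vertices of that row. Therefore $\Phi$ is a permutation.

\begin{lemma}
\label{lem:rows}
Every orbit of $\Phi$ passes through all rows in increasing order. It enters
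each row $y$ at an odd vertex whose level is the first element of a block.
If $y\in R$, its levels in this row form exactly one block, and it makes one
$Z$-step at each of them. If $y\notin R$, its levels in this row form exactly
two blocks, and it makes no $Z$-step there.
\end{lemma}

\begin{proof}
An orbit leaves a row precisely when it is at an even vertex on the last
level of a block. In a row $y\in R$, every odd vertex is followed by the
even vertex of the same level, so the orbit leaves at the end of the current
block. In a row $y\notin R$, the parity changes once per level. Since blocks
have odd length, the parities at the ends of two consecutive blocks are
different. In either case, an orbit spends a bounded time in a row. It
therefore passes through all rows, in both time directions.

A row is entered by a $Y$-step, hence at an odd vertex on the first level
of a block. This proves the assertion for $y\in R$. If $y\notin R$, the
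orbit is odd at the end of the first block and even at the end of the
second, where it leaves.
\end{proof}

Define $\omega:\Z\to\Z$ by
\[
  \omega(0)=0,\qquad \omega(y+1)-\omega(y)=2-\1_R(y).
\]
For each $k\in\Z$, exactly one orbit enters row $0$ at the first level of
block $k$; we denote it by $\cO_k$. By Lemma~\ref{lem:rows}, these are all
the orbits, and $\cO_k$ enters row $y$ at the first level of block
$k+\omega(y)$.

For an interval $I$ of consecutive steps of a walk, let $x(I)$ and $y(I)$ be
the net increases of $x$ and $y$, and let $z(I)$ be the number of $Z$-steps.

\begin{lemma}
\label{lem:rates}
Let $I$ consist of at most $n$ consecutive steps of an orbit, leading from
level $s$ to level $s'$. Then
\begin{equation}
\label{eq:rates}
\begin{aligned}
  (2-\rho)\,y(I)&=\beta(s')-\beta(s)+O(1),\\
  (2-\rho)\,z(I)&=\rho\,(s'-s)+O(1).
\end{aligned}
\end{equation}
Moreover, for an absolute constant $c_0>0$,
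\begin{equation}
\label{eq:positive}
  \min\{x(I),y(I),z(I)\}\ge c_0|I|-O(1).
\end{equation}
\end{lemma}

\begin{proof}
Along $\cO_k$ we have $\beta(x+y)=k+\omega(y)+O(1)$, and \eqref{eq:R} gives
$\omega(y)=(2-\rho)y+O(1)$. This proves the first formula.

Since $s'-s\le n<5M$, we can divide $I$ into $O(1)$ parts, in each of which
all blocks have the same length $h\in\{1,3\}$. Suppose that one part crosses
$m$ complete rows. By Lemma~\ref{lem:rows} and \eqref{eq:R}, it advances by
$h(2-\rho)m+O(1)$ levels and makes $h\rho m+O(1)$ steps of type $Z$. Summing
over the parts proves the second formula.

Finally, an orbit makes at most six steps in a row, the last being a
$Y$-step. These steps include a $Z$-step if the row is in $R$, and an
$X$-step if it is not. As $R$ and its complement have bounded gaps, each
type of step occurs with bounded gaps. This gives \eqref{eq:positive}.
\end{proof}

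\subsection{Joining the cycles}

Let $G$ be the Cartesian product of cycles of lengths $2a_1$ and $2a_2$ with
a single edge. Its vertex set is
\[
  (\Z/2a_1\Z)\times(\Z/2a_2\Z)\times\F,
\]
of size
\[
  N:=8a_1a_2\asymp n^2.
\]
The translations by $(2a_1,0,0)$ and $(0,2a_2,0)$ commute with $\Phi$, so
$\Phi$ induces a permutation of the vertices of $G$. These translations send
$\cO_k$ to $\cO_{k+k_1}$ and $\cO_{k+k_2}$, respectively, where
\[
  k_1=2(q-1)L,\qquad k_2=2L-\omega(2M).
\]
Hence the induced permutation has exactly $k_0=\gcd(k_1,k_2)=O(n)$ cycles,
namely the images of $\cO_0,\ldots,\cO_{k_0-1}$.

For $0\le k\le k_0-2$, let $y\in\{0,1\}$ have the parity of $k$. Since
$y\in R$, the orbits $\cO_k$ and $\cO_{k+1}$ occupy consecutive blocks in
row $y$. Let $(x,y,p)$ be the last odd vertex of $\cO_k$ in this row. Then
$(x+1,y,p+1)$ is the first vertex of $\cO_{k+1}$ in the row. In $G$, replace
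the two steps
\[
  (x,y,p)\to(x,y,p+1),\qquad (x+1,y,p+1)\to(x+1,y,p)
\]
by the two \emph{joining steps}
\[
  (x,y,p)\to(x+1,y,p),\qquad (x+1,y,p+1)\to(x,y,p+1).
\]
This exchanges the successors of two vertices. Each original cycle contains
at most one such vertex in row $0$ and at most one in row $1$, and all these
vertices are distinct. The $k$-th exchange attaches the image of $\cO_{k+1}$
to the cycle formed so far. We thus obtain a directed Hamilton cycle
$\Gamma$ of $G$.

Partition $[n]$ into sets $\cX,\cY,\cZ$ of sizes $a_1,a_2,b$, and identify
$\cX$ with $\Z/a_1\Z$ and $\cY$ with $\Z/a_2\Z$. An edge of $G$ along which
the first coordinate changes between $x-1$ and $x$ receives the \emph{label}
$x\bmod a_1\in\cX$. Edges in the second direction receive labels in $\cY$ in
the same way. The $Z$-steps will be labelled later.

\begin{proposition}
\label{prop:base}
The cycle $\Gamma$ has the following properties.
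\begin{enumerate}
\item Estimate \eqref{eq:positive} holds for every interval $I$ of at most
$n$ steps.
\item If $|I|=n$, then
\[
  x(I)=a_1+O_J(1),\qquad y(I)=a_2+O_J(1),\qquad z(I)=b+O_J(1).
\]
\item Every $j\in\cX\cup\cY$ is the label of $N/n'+O(1)$ steps of $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a joining step, $\Gamma$ follows an original cycle until it leaves the
row. Any $n$ consecutive steps contain $O(1)$ visits to the rows $0$ and $1$
modulo $2M$. They therefore consist of $O(1)$ pieces of orbits and $O(1)$
joining steps. By addition, \eqref{eq:rates} and \eqref{eq:positive} hold
for $\Gamma$, with levels measured along a lift to $\Z^2\times\F$. This
proves (1).

If $|I|=n$, then
\[
  n=s'-s+z(I)+O(1)=\frac{2(s'-s)}{2-\rho}+O(1).
\]
By \eqref{eq:parameters}, we get $s'-s=qM+O_J(1)$, and so $z(I)=b+O_J(1)$.
Using \eqref{eq:beta}, \eqref{eq:rates} and \eqref{eq:parameters}, we find
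\[
  y(I)=\frac{qL}{2-\rho}+O_J(1)=M+O_J(1).
\]
Since $x(I)+y(I)=s'-s$, assertion (2) follows.

For (3), we first count the steps of the induced permutation. Each row is
left by $2a_1L/M$ steps of type $Y$, and a label in $\cY$ corresponds to two
rows. Such a label therefore occurs $4a_1L/M$ times. For a given $x$, an
$X$-step is made by $2M(1-L/M)$ even vertices and by $2M(1-\rho)$ odd
vertices. A label in $\cX$ therefore occurs $4M(2-\rho-L/M)$ times. By
\eqref{eq:parameters}, both numbers equal $8a_1M/n'+O(1)=N/n'+O(1)$. The
joining steps add at most eight occurrences of any label.
\end{proof}

\section{Gray codes with window width \texorpdfstring{$n+O(1)$}{n+O(1)}}
\label{sec:window}

We prove Theorem~\ref{thm:window} by lifting $\Gamma$ to the cube. A lift
with fixed labels would close up too early. We therefore first create a
sparse set of steps whose labels may vary without harming the window width.

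\subsection{Projection from the cube}

Let $a=2^k$. In the reflected Gray code on the bits $0,\ldots,k$, the step
from position $x-1$ to position $x$ modulo $2a$ flips the bit
$\min\{\nu_2(x),k\}$, which depends only on $x$ modulo $a$. The level sets
of this function divide $\Z/a\Z$ into \emph{classes} of sizes
\[
  a/2,\ a/4,\ \ldots,\ 2,\ 1,\ 1.
\]
Divide $\cX$ and $\cY$ into classes in this way, and regard $\cZ$ as one
further class. The class of a labelled edge of $G$ is the class of its
label, and the edges which change $p$ have class $\cZ$.

For $v\in\F^n$, form the sum of its coordinates over each class. The sums
over the classes in $\cX$ make up a word of the reflected code of period
$2a_1$; let $x$ be its position. Define $y$ similarly, and let $p$ be the
sum over $\cZ$. Put $\pi(v)=(x,y,p)$. Then $\pi$ maps $\F^n$ onto the vertex
set of $G$, and its fibres are the cosets of
\[
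  U=\{v\in\F^n:v\text{ has even weight in every class}\}.
\]
We shall repeatedly use the following property: if an edge of $G$ at
$\pi(v)$ has class $\cC$, then $\pi(v+e_i)$ is the other end of that edge
for every $i\in\cC$.

\subsection{Ladders}

Suppose that
\[
  y,y+1\in R,\qquad y,y+1\not\equiv0,1\pmod{2M},\qquad
  \alpha(x+y)=\alpha(x+y+1).
\]
We call the eight vertices $\{x,x+1\}\times\{y,y+1\}\times\F$ of $G$ a
\emph{ladder}. If the common letter is $Y$, and $p$ is chosen so that
$(x,y,p)$ is odd, then $\Gamma$ contains the two \emph{strands}
\begin{gather*}
  (x,y,p)\to(x,y,p+1)\to(x,y+1,p+1)\to(x,y+1,p),\\
  (x+1,y,p+1)\to(x+1,y,p)\to(x+1,y+1,p)\to(x+1,y+1,p+1).
\end{gather*}
Both consist of steps $Z,Y,Z$, and their middle steps have the same label.
The class of this ladder is defined to be the class of the edges between
$x$ and $x+1$. If the common letter is $X$, the same description holds with
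the two directions interchanged. The strands then consist of steps $Z,X,Z$,
and the class is that of the edges between $y$ and $y+1$.

To \emph{turn} a ladder is to exchange the two interior vertices of one
strand with those of the other, keeping their order. The result is again a
Hamilton cycle. The four outer steps now run along edges of the class of
the ladder. The middle steps keep their labels, and all other steps are
unchanged.

\begin{lemma}
\label{lem:ladders}
We can assign to every $j\in\cX\cup\cY$ a family of $K+1$ ladders of the
class of $j$, so that all the chosen ladders are disjoint and any $2n$
consecutive steps of $\Gamma$ meet $O_K(1)$ of them.
\end{lemma}

\begin{proof}
We first show that every class $\cC\ne\cZ$ has $\gg n|\cC|$ ladders. If
$\cC\subset\cX$, there are $2|\cC|$ choices of $x$. Since $3,4\in R_0$ and
$B_1\ge M/12$, each of them admits $\gg n$ choices of $y\equiv3\pmod{64}$
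with $\alpha(x+y)=\alpha(x+y+1)=Y$. Now let $\cC\subset\cY$ correspond to
bit $c$ of the reflected code. If $c\ge6$, every edge of class $\cC$ joins
two rows in $R_0$. If $c\le5$, this holds whenever $y+1\equiv2^c\pmod{64}$.
At most one of these values of $y$ is excluded by the condition on the rows
$0$ and $1$, so $\gg|\cC|$ values remain. Each admits at least $B_3\gg n$
choices of $x$ with $\alpha(x+y)=\alpha(x+y+1)=X$.

Next, an arc of at most $n$ consecutive vertices of $\Gamma$ meets
$O(|\cC|)$ ladders of class $\cC$. Indeed, by
Proposition~\ref{prop:base}(1), the arc contains $O(1)$ vertices with a
given first coordinate and $O(1)$ vertices with a given second coordinate.
On the ladders of class $\cC$, one of these two coordinates takes at most
$4|\cC|$ values, and every vertex lies in at most four ladders.

Cut $\Gamma$ into arcs of $n$ vertices and at most one shorter arc. We
choose the ladders one at a time, treating the classes in order of
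increasing size. Call an arc full if it meets $H$ of the ladders already
chosen, where $H$ is a large constant depending on $K$. We never choose a
ladder that meets a full arc or an earlier ladder. There are always at most
$8(K+1)n/H$ full arcs, and they exclude
\[
  O\bigl((K+1)n|\cC|/H\bigr)
\]
ladders of class $\cC$. While we treat $\cC$, at most $4(K+1)|\cC|$ ladders
have been chosen, by the list of class sizes. These exclude a further
$O_K(|\cC|)$ ladders. For large $H$ and $n$, an admissible ladder always
remains. In the end every arc meets at most $H$ chosen ladders.
\end{proof}

\subsection{Labelling the steps}

For every $j\in\cX\cup\cY$, turn one of its $K+1$ ladders, and call the other
$K$ ladders \emph{optional}. Write the resulting Hamilton cycle as
$(\gamma_t)_{t\in\Z/N\Z}$, with $\gamma_0$ outside all chosen ladders. We
give the step $\gamma_t\to\gamma_{t+1}$ a label $\lambda_t$ in its class as
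follows.

The steps which were labelled in $\Gamma$, including the middle steps of all
ladders, keep their labels. The four outer steps of the turned ladder of $j$
receive the label $j$. The four outer steps of an optional ladder $\Lambda$
receive a common label $d(\Lambda)\in\cZ$, which is arbitrary in this
section.

The number of remaining steps, all of type $Z$, is
\[
  N_Z=\rho N/2-O_K(n)\asymp n^2.
\]
Choose $m$ with $b\le m<2b$ and $m\equiv N_Z\pmod b$. Number these steps
$1,\ldots,N_Z$, and call those with numbers $\lfloor hN_Z/m\rfloor$,
$1\le h\le m$, \emph{spare}. Label the spare steps so that every element of
$\cZ$ is used once or twice. Label the other $N_Z-m$ steps by running through
$\cZ$ repeatedly in a fixed order. Since $b$ divides $N_Z-m$, this pattern
continues without interruption around the cycle.

We call a step \emph{regular} if it is neither spare nor an outer step of a
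chosen ladder.

\begin{lemma}
\label{lem:regular}
There is a constant $C_1=C_1(J,K)$ such that, among any $n+C_1$ consecutive
steps, every $i\in[n]$ is the label of a regular step.
\end{lemma}

\begin{proof}
Turning a ladder changes neither the times nor the labels of the regular
steps, so we may count in $\Gamma$. Let $|I|=n+C_1$, with $C_1\le n$. Parts
(1) and (2) of Proposition~\ref{prop:base} give
\[
  \min\{x(I)-a_1,\ y(I)-a_2,\ z(I)-b\}\ge c_0C_1-O_J(1).
\]
The spare steps are $\gg n$ apart. Together with Lemma~\ref{lem:ladders},
this shows that only $O_K(1)$ steps in $I$ are not regular, and all of them
are $Z$-steps of $\Gamma$. For large $C_1$, the regular steps in $I$ thus
cross $a_1$ consecutive edges in the first direction and $a_2$ consecutive
edges in the second, and they include $b$ consecutive regular $Z$-steps.
Every label occurs among these.
\end{proof}

\subsection{Lifting the cycle}

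For each $i\in[n]$, designate one non-regular step with label $i$: an outer
step of its turned ladder if $i\in\cX\cup\cY$, and a spare step if $i\in\cZ$.
Order each class, and write $i^+$ for the successor of $i$ in its class when
there is one. The vectors $e_i+e_{i^+}$ form a basis $g_1,\ldots,g_\kappa$
of $U$, where $N2^\kappa=2^n$. If $g_\ell=e_i+e_{i^+}$, let $t_\ell\in[0,N)$
be the time of the step designated for $i$.

Choose $\xi_0\in\pi^{-1}(\gamma_0)$, and put
$\xi_{t+1}=\xi_t+e_{\lambda_t}$ for $0\le t<N$. Then $\pi(\xi_t)=\gamma_t$,
and $u:=\xi_N+\xi_0$ lies in $U$. Replacing $\lambda_{t_1}$ by
$\lambda_{t_1}^+$ if necessary, we may assume that the coefficient of $g_1$
in $u$ is $1$. Every element of $\F^n$ has a unique representation
\[
  \xi_t+\zeta_1g_1+\cdots+\zeta_\kappa g_\kappa
  \qquad(0\le t<N,\ \zeta\in\F^\kappa).
\]
We define its successor by flipping the coordinate
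\begin{equation}
\label{eq:counter}
\begin{cases}
\lambda_t^+,&\text{if }t=t_\ell\text{ for some }\ell\ge2
  \text{ and }\zeta_1=\cdots=\zeta_{\ell-1}=0,\\
\lambda_t,&\text{otherwise}.
\end{cases}
\end{equation}
Each step increases $t$ by one modulo $N$. In the first case it also changes
$\zeta_\ell$, and when $t$ returns to $0$ the coefficients of $u$ are added
to $\zeta$. We call the $N$ steps from $t=0$ back to $t=0$ a \emph{pass}.

\begin{lemma}
\label{lem:counter}
Rule \eqref{eq:counter} defines an $n$-bit Gray code. For $\ell\ge2$, its
first case occurs at time $t_\ell$ exactly once in any $2^{\ell-1}$
consecutive passes.
\end{lemma}

\begin{proof}
This is the usual argument for a binary counter. For every $\ell$, each step
induces a permutation of the initial segments
$(\zeta_1,\ldots,\zeta_\ell)$. We show by induction that the permutation
induced by a pass is a single cycle of length $2^\ell$. For $\ell=1$, this
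follows from our assumption on $u$.

Let $\ell\ge2$, and consider $2^{\ell-1}$ consecutive passes. By induction,
$(\zeta_1,\ldots,\zeta_{\ell-1})$ takes each value exactly once at the
starts of these passes, and hence also at the times $t_\ell$. So the first
case changes $\zeta_\ell$ exactly once. The vector $u$ is added an even
number of times. After these passes, the first $\ell-1$ entries have
returned to their initial values and $\zeta_\ell$ has changed. This
completes the induction. For $\ell=\kappa$, we obtain a single cycle of
$N2^\kappa=2^n$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Take $J=K=0$. In every pass of the code in Lemma~\ref{lem:counter}, a regular
step flips the coordinate given by its label. By Lemma~\ref{lem:regular},
the window width is at most $n+C_1$.
\end{proof}

\section{Bounded discrepancy by turning optional ladders}
\label{sec:discrepancy}

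We prove Theorem~\ref{thm:discrepancy} by modifying the code of
Lemma~\ref{lem:counter}. The constant $J$ makes the coordinates in
$\cX\cup\cY$ slightly too rare. Turning each optional ladder in a suitable
proportion of the passes makes up the deficit, and rounding keeps the
accumulated error bounded.

\subsection{Choice of the proportions}

Let $f_i$ be the average number of flips of coordinate $i$ per pass, not
counting the outer steps of optional ladders. The numbers $f_i$ do not
depend on the labels $d(\Lambda)$, because each such label is used four
times in its ladder and so does not affect $u$. A coordinate is involved in
at most two of the steps $t_\ell$. Lemma~\ref{lem:counter} therefore shows
that the number of these flips in the first $h$ passes is
\begin{equation}
\label{eq:fixed-flips}
  hf_i+O(1).
\end{equation}
Define the deficit of coordinate $i$ by
\[
  \delta_i=\frac Nn-f_i.
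\]
There are $KqM$ optional ladders, each with four outer steps. Hence
$\sum_i\delta_i=4KqM$, that is,
\begin{equation}
\label{eq:total}
  \sum_{d\in\cZ}\delta_d=\sum_{j\in\cX\cup\cY}(4K-\delta_j).
\end{equation}

For $j\in\cX\cup\cY$, Proposition~\ref{prop:base}(3) gives
$f_j=N/n'+O(1)$, since the turned ladders contribute at most five flips of
$j$ per pass. Thus
\[
  \delta_j=\frac{JN}{n(n+J)}+O(1),
\]
with an implied constant independent of $J$ and $K$. As $N\asymp n^2$, we
can fix $J$, and then an integer $J'$ independent of $K$, so that for large
$n$
\begin{equation}
\label{eq:deficit-j}
  4\le\delta_j\le J'\qquad(j\in\cX\cup\cY).
\end{equation}
We now fix $K=J'+3$. From this point on, $J$, $K$ and $C_1$ are absolute
constants.

All elements of $\cZ$ label the same number of regular steps, and each is
flipped at most three times per pass in spare steps. The deficits
$\delta_d$ thus differ from their mean by at most $3$. From
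\eqref{eq:sizes}, \eqref{eq:total} and \eqref{eq:deficit-j}, we obtain
\begin{equation}
\label{eq:deficit-d}
  4K\le\frac43(4K-J')-3\le\delta_d\le24K+3\qquad(d\in\cZ).
\end{equation}

For an optional ladder $\Lambda$, let $j(\Lambda)$ be the coordinate to
which it was assigned in Lemma~\ref{lem:ladders}.

\begin{lemma}
\label{lem:proportions}
We can choose labels $d(\Lambda)\in\cZ$ and numbers
$\theta_\Lambda\in[0,1)$ so that every $d\in\cZ$ labels $O(1)$ optional
ladders, and
\begin{equation}
\label{eq:proportions}
  \sum_{j(\Lambda)=j}4\theta_\Lambda=\delta_j
  \quad(j\in\cX\cup\cY),
  \qquad
  \sum_{d(\Lambda)=d}4(1-\theta_\Lambda)=\delta_d
  \quad(d\in\cZ).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:total}, one real interval can be partitioned both into
half-open intervals $I_j$ of lengths $4K-\delta_j$ and into half-open
intervals $I'_d$ of lengths $\delta_d$. We have $3K\le|I_j|\le4K-4$. By
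\eqref{eq:deficit-d}, each $I_j$ meets at most two of the $I'_d$, and each
$I'_d$ meets $O(1)$ of the $I_j$.

Let $\mu,\mu'\ge0$ be the lengths of the two parts into which the second
partition cuts $I_j$. Then
\[
  \lceil\mu/4\rceil+\lceil\mu'/4\rceil<\frac{|I_j|}{4}+2\le K+1.
\]
So $I_j$ can be divided into exactly $K$ pieces, each of positive length at
most $4$ and each contained in one $I'_d$. Match these pieces with the $K$
optional ladders of $j$. If the piece matched with $\Lambda$ has length
$\ell$ and lies in $I'_d$, put $d(\Lambda)=d$ and
$\theta_\Lambda=1-\ell/4$. Adding the lengths of the pieces gives
\eqref{eq:proportions}.
\end{proof}

\subsection{Construction of the code}

We use the following result of Knuth \cite{Knuth1995}.

\begin{lemma}[Two-way rounding]
\label{lem:rounding}
Let $\theta_1,\ldots,\theta_P\in[0,1)$, and let $\psi$ be a permutation of
$[P]$. There are $\varepsilon_1,\ldots,\varepsilon_P\in\{0,1\}$ such that
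\[
  \Bigl|\sum_{k\le h}(\varepsilon_k-\theta_k)\Bigr|<1,
  \qquad
  \Bigl|\sum_{k\le h}(\varepsilon_{\psi(k)}-\theta_{\psi(k)})\Bigr|<1
  \qquad(1\le h\le P).
\]
\end{lemma}

Take the Gray code of Lemma~\ref{lem:counter} with the labels of
Lemma~\ref{lem:proportions}. Start it at $\xi_0$, and number its passes
$1,\ldots,P$, where $P=2^\kappa$. Since $\gamma_0$ lies in no chosen ladder,
no strand is split between two passes.

Fix an optional ladder $\Lambda$. Write $j=j(\Lambda)$ and $d=d(\Lambda)$,
and let $i$ be the common label of its middle steps. In pass $k$, the code
runs over the first strand along a path
\[
  v,\quad v+e_d,\quad v+e_d+e_i,\quad v+e_i.
\]
Because $j$ belongs to the class of $\Lambda$, the vertex $v+e_d+e_j$
projects to the initial vertex of the second strand. Hence in some pass
$\phi_\Lambda(k)$ the code runs along
\[
  v+e_d+e_j,\quad v+e_j,\quad v+e_j+e_i,\quad v+e_d+e_j+e_i.
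\]
Translation by $e_d+e_j$ is a bijection between the two fibres of $\pi$, so
$\phi_\Lambda$ is a permutation of $[P]$. We call this pair of paths the
$k$-th copy of $\Lambda$. Turning the copy means exchanging the interior
vertices of its two paths. It replaces the flips $d,i,d$ by $j,i,j$ in both
paths, and leaves their endpoints in place.

By Lemma~\ref{lem:rounding}, applied with all $\theta_k=\theta_\Lambda$ and
$\psi=\phi_\Lambda^{-1}$, there is a set $S_\Lambda\subset[P]$ such that
\begin{equation}
\label{eq:rounded}
  \bigl|\sharp(S_\Lambda\cap[h])-\theta_\Lambda h\bigr|<1,
  \qquad
  \bigl|\sharp(\phi_\Lambda(S_\Lambda)\cap[h])-\theta_\Lambda h\bigr|<1
  \qquad(1\le h\le P).
\end{equation}
For every optional ladder $\Lambda$, turn the copies with numbers in
$S_\Lambda$. All copies have pairwise disjoint vertex sets, so the result is
again a Gray code. Let $\tau$ be its transition sequence. No regular step
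has changed its time or its label, and Lemma~\ref{lem:regular} gives
\begin{equation}
\label{eq:final-window}
  W(\tau)\le n+C_1.
\end{equation}

\subsection{Discrepancy}

By \eqref{eq:rounded}, the outer steps of $\Lambda$ in the first $h$ passes
flip $j(\Lambda)$ exactly
\[
  2\,\sharp(S_\Lambda\cap[h])+2\,\sharp(\phi_\Lambda(S_\Lambda)\cap[h])
  =4\theta_\Lambda h+O(1)
\]
times. The other $4(1-\theta_\Lambda)h+O(1)$ of these steps flip
$d(\Lambda)$. Each coordinate is attached to $O(1)$ optional ladders.
Combining this with \eqref{eq:fixed-flips} and \eqref{eq:proportions}, we
obtain
\begin{equation}
\label{eq:passes}
  A_i([0,hN))=h(f_i+\delta_i)+O(1)=\frac{hN}{n}+O(1)
  \qquad(i\in[n],\ 0\le h\le P).
\end{equation}

It remains to treat times inside a pass. If $|I|\le N$, then
\eqref{eq:final-window} and $N\ll n^2$ imply
\[
  A_i(I)\ge\left\lfloor\frac{|I|}{n+C_1}\right\rfloor
  \ge\frac{|I|}{n}-\frac{C_1N}{n^2}-1
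  \ge\frac{|I|}{n}-O(1).
\]
Let $hN\le t\le(h+1)N$ with $0\le h<P$. Applying the last estimate to
$[hN,t)$ and adding \eqref{eq:passes} bounds $A_i([0,t))$ from below.
Applying it to $[t,(h+1)N)$ and subtracting from \eqref{eq:passes} for $h+1$
bounds it from above. Therefore
\[
  A_i([0,t))=\frac tn+O(1)\qquad(0\le t\le2^n).
\]
Modulo $2^n$, an interval of length at most $2^n$ is a disjoint union of at
most two subintervals of $[0,2^n)$. Hence $D(\tau)=O(1)$. Together with
\eqref{eq:final-window}, this proves Theorem~\ref{thm:discrepancy}.

\section{Optimal constants}
\label{sec:constants}

Theorem~\ref{thm:window} and \eqref{eq:lower} show that
\[
  c_*:=\limsup_{n\to\infty}\bigl(w(n)-n\bigr)
\]
is a positive integer. We have not optimized our estimates, and they do not
determine $c_*$ or the best constant for the discrepancy.

Our codes have some very short runs, since a strand of a chosen ladder can
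flip the same coordinate twice in three steps. The codes of
\cite{GoddynGvozdjak2003} were designed to avoid short runs, and it is
natural to ask for both properties at once.

\begin{openproblem}
What is the value of $c_*$? Is there a constant $C$ such that, for every
$n$, some $n$-bit Gray code has all its run lengths in $[n-C,n+C]$?
\end{openproblem}

\end{document}
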